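\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ini}{\operatorname{in}}
\newenvironment{pf}{\noindent{\sc Proof:}\ }{\hfill$\square$\vspace{2mm}}

\begin{document}
\title{Differentiable and Analytic Classification of Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two reduced complex plane curve germs of multiplicity $n\geq3$ are analytically equivalent as soon as they are contact equivalent through a real diffeomorphism of class $C^{n-1}$ and a complex valued unit of class $C^{n-2}$. For right equivalence and $n\geq4$, class $C^{n-2}$ is enough. Both bounds are optimal. We also obtain, for every $k$, the $C^k$ classification of the branches with semigroup $\langle n,m\rangle$: it is given by the Hefez--Hernandes normal form truncated at order $km$.
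\end{abstract}

\section{Introduction}

Zariski's moduli problem \cite{Z} asks for the analytic types of plane curves within one topological type. Hefez and Hernandes found normal forms for branches in \cite{HH1} and listed them up to multiplicity four in \cite{HH2}. Curves with several branches were treated in \cite{HR}. One would like to know how much of the complex structure these moduli really depend on. Bi-Lipschitz maps see none of them (cf.\ \cite{PT}, \cite{NP} and \cite{BFG}), while $C^\infty$ maps see all of them, up to conjugation (cf.\ \cite{E} and \cite{FG} for irreducible curves).

In this paper we study the range in between. We keep the equation $g\circ\Phi=uf$ that defines analytic equivalence, but let $\Phi$ be a real diffeomorphism of class $C^k$ and $u$ a complex valued unit of class $C^{k-1}$. Comparing Taylor polynomials at the origin recovers the analytic type only when $k$ is about as large as the degree of determinacy, which is unbounded in each multiplicity $n$. Our main result, Theorem \ref{main}, is that $k=n-1$ always suffices. Thus all the moduli in the table of \cite{HH2}, whose number is unbounded, are $C^3$ invariants. For the classical $C^k$ right equivalence, where $u=1$, the bound is $n-2$ if $n\geq4$. Neither bound can be lowered. Below the bound we give the full classification of branches with one Puiseux pair (Theorem \ref{onepair}), and of all branches of multiplicity at most five for $k\geq2$.

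The closest earlier work is due to Becker \cite{B1}, who compared $C^k$ and analytic equivalence of varieties for large $k$. The related question of when a weakly holomorphic $C^k$ function on a curve is holomorphic was studied in \cite{BP} and \cite{B2}. These papers, like \cite{E} and \cite{FG}, deal with zero sets and not with equations, so their equivalence is weaker than ours. We show in Section 7 that for zero sets no bound in terms of the multiplicity exists. For right equivalence, Henry and Parusi\'nski \cite{HP} discovered that some moduli are already bi-Lipschitz invariants.

The proof has two parts. We first show that a germ is determined by its restrictions to the lines $x=\ep$, as $\ep\to0$. This uses a reduction of the kind met in computing Standard bases. We then make $\Phi$ holomorphic on each of these lines, by solving a $\db$-equation with values in the automorphisms of the curve. The idea of such a correction goes back to the similarity principle (cf.\ \cite{V}) and to \cite{KM}. The work consists in obtaining estimates that survive as the points of the curve on the line collide.

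\section{Preliminaries}

Let $\mathcal O=\C\{x,y\}$. A plane curve $(f)$ is given by a reduced non-unit $f\in\mathcal O$, and is a branch if $f$ is irreducible. For $k\geq1$, we call $f$ and $g$ {\em $C^k$-equivalent} if
\begin{equation}\label{eq}
g\circ\Phi=uf,
\end{equation}
where $\Phi=(X,Y)$ is a germ of real $C^k$ diffeomorphism of $(\C^2,0)$ and $u$ is a complex valued germ of class $C^{k-1}$ with $u(0)\neq0$. If $\Phi$ and $u$ are holomorphic, we speak of {\em analytic equivalence}. If $u=1$, we speak of {\em right equivalence}.

Let $L$ be the differential of $\Phi$ at $0$. The lowest terms in (\ref{eq}) show that $f$ and $g$ have the same multiplicity $n$, and that their forms of degree $n$ satisfy $g_n\circ L=u(0)f_n$. By unique factorization in $\C[x,y,\bar x,\bar y]$, every linear factor of $g_n$, composed with $L$, is complex linear. So either both curves have several tangent lines and $L$ is complex linear, or both have a single tangent. Take as $y$-axis any line not tangent to $(f)$ and, in the second case, take the tangent as $x$-axis. After a complex linear change in the target we have $g_n=u(0)f_n$ and
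\begin{equation}\label{lin}
\Phi(x,y)=(x+\delta\bar y,\,y)+o(|x|+|y|)\qquad\mbox{for $x$ real},
\end{equation}
with $\delta=0$ if there are several tangents.

A singular branch has a semigroup of values $\Gamma=\langle v_0,v_1,\ldots\rangle$ and, in suitable coordinates, a Puiseux parametrization $\varphi=(t^{v_0},t^{v_1}+\sum_{i>v_1}a_it^i)$. A {\em homothety} replaces each $a_i$ by $\alpha^{i-v_1}a_i$, where $\alpha\in\C^*$. The value of a holomorphic differential $\omega$ is ${\rm ord}_t(\varphi^*\omega/dt)+1$, and the set $\Lambda$ of these values is an analytic invariant. We will use Theorem 2.1 of \cite{HH1}, together with the elimination criterion that follows it there.\vspace{2mm}

\noindent{\sc The Normal Forms Theorem} {\bf (NFT)}\quad{\em If $\Lambda\setminus\Gamma=\emptyset$, the branch is analytically equivalent to $(t^{v_0},t^{v_1})$. Otherwise, with $\lambda=\min(\Lambda\setminus\Gamma)-v_0$, it is analytically equivalent to some
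\[
\Big(t^{v_0},\ t^{v_1}+t^\lambda+\sum_{i>\lambda,\ i+v_0\notin\Lambda}a_it^i\Big).
\]
This normal form is unique up to homothety. Starting from $(t^{v_0},t^{v_1}+t^\lambda+\cdots)$, one reaches it by removing successively the terms $t^i$ with $i>\lambda$ and $i+v_0\in\Lambda$, each time without changing the lower terms.}\vspace{2mm}

We also need the following standard facts.

\begin{enumerate}
\item[(F1)] A germ that agrees with $f$ up to degree $\mu(f)+1$, where $\mu$ is the Milnor number, is analytically right equivalent to $f$ (cf.\ \cite{GLS}).
\item[(F2)] The holomorphic vector fields $\xi$ with $\xi g\in g\mathcal O$ form a free module, which has a basis with $\det(\xi_1,\xi_2)=g$ (cf.\ \cite{S}). If $(g)$ is singular, they vanish at $0$.
\item[(F3)] A positive semialgebraic function of $\ep>0$ is asymptotic to some $c\ep^q$ as $\ep\to0$ (cf.\ \cite{BCR}).
\item[(F4)] For $h$ bounded with compact support, the Cauchy transform $Th(y)=\frac1\pi\int h(\zeta)(y-\zeta)^{-1}dA(\zeta)$ is H\"older continuous, vanishes at infinity and satisfies $\db Th=h$. Locally, $T$ gains one derivative in H\"older classes (cf.\ \cite{V}).
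\end{enumerate}

From now on $\ep>0$ is small, $\ell=\log(1/\ep)$, and $C$ stands for constants independent of $\ep$. A quantity is {\em moderate} if it is $O(\ell^C)$. We write $\partial,\db$ for $\partial/\partial y,\partial/\partial\bar y$.

\section{Equivalence Along Nearby Lines}

Fix a rational $s\geq1$ and give $x^iy^j$ the weight $i+sj$. For $h\in\mathcal O$, let $\wt(h)$ be the least weight of its monomials, and $\ini(h)$ the sum of its terms of that weight.

\begin{prop}\label{lines}
Let $f,g\in\mathcal O$, with $\ini(g)\notin\C[x]$, and let $D>0$. Suppose that, for a sequence $\ep\to0$, there are holomorphic functions $p,q,u$ on a fixed disc around $0$ such that $p$, $q$ and $u-1$ tend uniformly to zero, $p(0)=o(\ep)$, $q(0)=o(\ep^s)$ and
\[
u(y)\,g(\ep+p(y),y+q(y))=f(\ep,y)+o(\ep^D)\quad\mbox{uniformly for }|y|\leq\ep^s.
\]
Then $\wt(U\cdot(g\circ\Psi)-f)>D$ for some analytic automorphism $\Psi$ of $(\C^2,0)$ and some unit $U\in\mathcal O$. If all the $u$ are $1$, one may take $U=1$.
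\end{prop}

\begin{pf}
Suppose that $d=\wt(f-g)\leq D$. As there are finitely many weights up to $D$, it suffices to replace $g$ by an equivalent germ that satisfies the hypotheses and has a larger $d$.

We use operators $\xi=a\partial_x+b\partial_y+c$ with polynomial coefficients and $a(0)=b(0)=0$. For these, $e^\xi h=U_\xi\cdot(h\circ\Psi_\xi)$, where $\Psi_\xi$ is the time one flow of $a\partial_x+b\partial_y$ and $U_\xi=\exp\int_0^1c\circ\Psi_{t\xi}\,dt$. Fix an integer $M\geq D$ and let $\xi_0,\xi_1,\ldots$ be the list
\[
\xi_0=x\partial_y,\quad x\partial_x,\quad 1,\quad y^i\partial_x,\quad y^i\partial_y,\quad y^i\qquad(1\leq i\leq M).
\]
If all the $u$ are $1$, omit the multiplication operators, and omit the data concerning $u$ below. Only $\xi_0$ can lower weights. Put $d_j=\wt(\xi_jg)$, so that $d_0=\wt(g)+1-s$ and $d_j\geq\wt(g)$ for $j\neq0$. Let $J=\{j;\ d_j\leq D\}$ and $h_j=\ini(\xi_jg)(1,y)$.

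We first make the $h_j$, $j\in J$, linearly independent. A monomial $y^i$ occurs in $h_j$ only if $si\equiv d_j$ modulo $\mathbb Z$. So, if they are dependent, there is a relation in which all the $d_j$ are congruent. Write it as $h_i=\sum c_jh_j$, with $i\neq0$ and $d_i$ maximal, and replace $\xi_i$ by $\xi_i-\sum c_jx^{d_i-d_j}\xi_j$. The new operator does not lower weights, because $d_i-d_0\geq s-1$. Since $d_i$ increases, the process stops. The final list is a basis of the same $\C[x]$-module as the original one.

Next we realize $(p,q,u)$, up to order $M$, by an exponential. Call {\em data} of $(p,q,u)$ the numbers $q(0)/\ep$, $p(0)/\ep$, $u(0)-1$ and the coefficients of $y,\ldots,y^M$ in $p,q,u$. For $\xi=\sum v_j\xi_j$, with $v_j\in\C$, let $F(\ep,v)$ be the data of $(\Psi_\xi-{\rm id},U_\xi)$ restricted to $x=\ep$. Since $\Psi_\xi(0)=0$, the map $F$ is holomorphic at $(0,0)$. Moreover $F(\ep,0)=0$, and $\partial F/\partial v$ is invertible at $(0,0)$, being the matrix of our change of basis at $x=0$. By the implicit function theorem, the given data equal $F(\ep,v)$ for a sequence $v\to0$. For the corresponding $\xi$,
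\begin{equation}\label{online}
(e^\xi g)(\ep,y)=f(\ep,y)+o(\ep^D)\qquad(|y|\leq\ep^s).
\end{equation}
Let $F_0$ be the entry $q(0)/\ep$. When $v_0=0$ the operator $\xi$ does not lower weights, so $F_0=O(|v|\ep^{s-1})$. As $\partial F_0/\partial v_0\to1$, our sequence satisfies $v_0=o(\ep^{s-1})$. Hence, in the rescaled coordinates $(x/\ep,y/\ep^s)$, the coefficients of $\xi$ tend to zero on compact sets.

Let $\sigma$ be the largest of the numbers $\ep^d$ and $|v_j|\ep^{d_j}$, $j\in J$. Along a subsequence, $\ep^d/\sigma\to c$ and $v_j\ep^{d_j}/\sigma\to c_j$, with limits not all zero. In the rescaled coordinates $\xi g/\sigma$ tends to $\sum_{j\in J}c_j\ini(\xi_jg)$, and so does
\[
\frac{e^\xi g-g}{\sigma}=\int_0^1e^{t\xi}\Big(\frac{\xi g}{\sigma}\Big)dt.
\]
Thus (\ref{online}) gives $\sum c_jh_j=c\,\ini(f-g)(1,y)$. By independence, $c\neq0$, and $c_j\neq0$ only if $d-d_j\in\mathbb Z$. Since $v\to0$, we also have $d_j<d$ when $c_j\neq0$. Since $v_0=o(\ep^{s-1})$, we have $d-d_0>s-1$ when $c_0\neq0$. Therefore
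\[
\theta=\sum_{c_j\neq0}\frac{c_j}{c}\,x^{d-d_j}\xi_j
\]
is divisible by $x$, strictly raises weights, and satisfies $\ini(\theta g)=\ini(f-g)$. It follows that $\wt(f-e^\theta g)>d$.

Finally, $\ini(e^\theta g)=\ini(g)$. We have $\Psi_\theta={\rm id}$ and $U_\theta=1$ on $x=0$, and the components of $\Psi_\theta^{-1}-{\rm id}$ have weights greater than $1$ and $s$. So, composing the given maps with $\Psi_\theta^{-1}$ and dividing by $U_\theta$, we see that $e^\theta g$ satisfies the hypotheses.
\end{pf}

\begin{cor}\label{crit}
Let $f,g$ be polynomials defining curves of multiplicity $n$, with $f(0,y)$ of order $n$. Suppose that for every small $\ep$ there are germs $\Pi$ and $U$, holomorphic at $y=0$ and with values in $\C^2$ and $\C$, such that $g(\Pi(y))=U(y)f(\ep,y)$. Suppose that each of their Taylor coefficients is moderate, as well as
\[
\frac1{U(0)},\qquad\frac{\Pi(0)}{\ep},\qquad\frac{\ep}{\det(\Pi(0),\Pi'(0))}.
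\]
Then $f$ and $g$ are analytically equivalent, and analytically right equivalent if all the $U$ are $1$.
\end{cor}

\begin{pf}
Let $N=\mu(f)+1\geq n$. Consider the polynomials $\Pi,U$ of degree at most $N$ that solve the equation modulo $y^{N+1}$, with $U=1$ in the second case. The infimum, over these solutions, of the largest modulus among their coefficients and the three displayed quantities is a semialgebraic function of $\ep$. It is moderate, hence bounded by (F3). So there is a sequence of solutions with $\Pi\to\Pi_0$, $U\to U_0$ and $\Pi(0)/\ep\to e$, where $U_0(0)\neq0$ and $\det(e,\Pi_0'(0))\neq0$.

Then $\Psi(x,y)=xe+\Pi_0(y)$ is an automorphism, $\Psi^{-1}\circ\Pi\to(0,y)$ and $\Psi^{-1}(\Pi(0))=(\ep,0)+o(\ep)$. The germ $(g\circ\Psi)/U_0(y)$ has order $n$ on $x=0$, and Proposition \ref{lines} applies to it with $s=1$ and $D=N$. We conclude by (F1).
\end{pf}

\section{Curves of Arbitrary Multiplicity}

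We start with a division lemma whose constant does not depend on the position of the points. For $h$ of class $C^j$ on a closed disc, let $\omega_j(h)$ be the largest oscillation on the disc of its partial derivatives of order $j$.

\begin{lem}\label{div}
If $h,\db h,\ldots,\db^jh$ vanish at distinct points $a_0,\ldots,a_j$ of the disc, then $|h(y)|\leq C_j\,\omega_j(h)\,|y-a_1|\cdots|y-a_j|$, where $C_j$ depends only on $j$.
\end{lem}

\begin{pf}
This is clear for $j=0$. For $j>0$ write $h=Q+E$, where $Q$ is the Taylor polynomial of degree $j$ at $a_j$. By hypothesis $y-a_j$ divides $Q$ in $\C[y,\bar y]$. The derivatives of $E$ of order $i\leq j$ are at most $C\omega_j(h)|y-a_j|^{j-i}$, and are $o(|y-a_j|^{j-i})$. Hence $h_1=h/(y-a_j)$ is of class $C^{j-1}$, with $\omega_{j-1}(h_1)\leq C\omega_j(h)$. It satisfies the hypothesis at the other points, and we conclude by induction.
\end{pf}

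Consider a curve of multiplicity $\nu\geq2$ not tangent to $x=0$. Its Puiseux roots $y_1(x),\ldots,y_\nu(x)$ are $O(|x|)$ and have bounded derivatives. At $x=\ep$ they are at least $\ep^C$ apart. Let $d_1(y)\leq\cdots\leq d_\nu(y)$ be the distances from $y$ to the points $y_i=y_i(\ep)$. Then $3d_2\geq d_1+\ep^C$, and polar coordinates around $y$ and the $y_i$ give
\begin{equation}\label{log}
\int_{|\zeta|<1}\frac{dA(\zeta)}{|\zeta-y|\,d_2(\zeta)}\leq C\ell\qquad\mbox{for all }y\in\C.
\end{equation}

Now let $f$ and $g$ have multiplicity $n\geq3$ and satisfy (\ref{eq}). By (F1) we may assume that they are polynomials, and we normalize $\Phi$ as in (\ref{lin}). Put
\[
\gamma(y)=\Phi(\ep,y),\qquad r=\ell^{-8}.
\]
We will verify the hypotheses of Corollary \ref{crit} in two cases, working on the disc $|y|\leq r$.\vspace{2mm}

\noindent{\bf Case a)} $\Phi$ is of class $C^{n-1}$ and $u$ is of class $C^{n-2}$.

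Let the $y_i$ be the roots of $f$, and put $P=\prod(y-y_i)$, $d=d_n$ and $d'=d_{n-1}\geq d_2$. By (\ref{eq}) and its first derivatives, $|g\circ\gamma|$ is comparable to $|P|=d_1\cdots d_n$, and
\begin{equation}\label{grad}
|(\nabla g)\circ\gamma|\leq Cd^{\,n-1}.
\end{equation}

{\em Step 1. The vector fields.} Take $\xi_1,\xi_2$ as in (F2), with $\xi_jg=c_jg$. After a constant change of basis, $c_2(0)=0$. We claim that, if $c_j(0)=0$, the linear part of $\xi_j$ is zero when there are several tangents, and is a multiple of $y\partial_x$ when there is only one.

Indeed, in suitable formal coordinates, the semisimple part in the Jordan decomposition of $\xi_j$ is $\lambda_1x\partial_x+\lambda_2y\partial_y$. It preserves the ideal of $g$, which therefore has a generator that is an eigenvector, with eigenvalue $c_j(0)=0$. This generator is reduced and of multiplicity at least $3$, so it contains monomials $x^ay^{a'}$ and $x^{b'}y^b$ with $a',b'\leq1$ and $a,b\geq2$. The equations $a\lambda_1+a'\lambda_2=b'\lambda_1+b\lambda_2=0$ force $\lambda_1=\lambda_2=0$. So the linear part of $\xi_j$ is nilpotent, and it annihilates $g_n$. A nonzero nilpotent linear field annihilates only the polynomials in one linear form, and the claim follows.\vspace{1mm}

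{\em Step 2. Decomposition of $\db\gamma$.} Let $\xi=a_1\xi_1+a_2\xi_2$, where $a\in\C^2$ is a unit vector, and put $W=\det(\xi\circ\gamma,\db\gamma)$. This function is of class $C^{n-2}$.

The $C^{n-1}$ function $g\circ\gamma$ is the product of $y-y_i$ and a $C^{n-2}$ function. So its Taylor polynomial of degree $n-1$ at $y_i$ is divisible by $y-y_i$; that is, $\db^j(g\circ\gamma)(y_i)=0$ for $j\leq n-1$. In local holomorphic coordinates $(z,g)$ at $\gamma(y_i)$ we have $\xi=b\partial_z+cg\partial_g$. So, up to a Jacobian factor,
\[
W=(b\circ\gamma)\,\db(g\circ\gamma)-(c\circ\gamma)(g\circ\gamma)\,\db(z\circ\gamma).
\]
Hence $\db^jW(y_i)=0$ for $j\leq n-2$ and all $i$.

Fix $y$ and consider the closed disc with center $y$ and radius $d(y)$, which contains all the roots. Expand a derivative of order $n-2$ of $W$ by Leibniz's rule. The terms in which $\xi\circ\gamma$ is differentiated are bounded in $C^1$, so their oscillation is $O(d)$. The remaining term is $O(|\xi(\gamma(y))|+d)$. By Lemma \ref{div}, off the roots,
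\begin{equation}\label{key}
\frac{|\det(\xi\circ\gamma,\db\gamma)|}{|g\circ\gamma|}\leq C\,\frac{|\xi\circ\gamma|+d}{d\,d'}.
\end{equation}

For each such $y$, the singular value decomposition gives a unitary change from $\xi_1,\xi_2$ to fields $\xi',\xi''$ whose values at $\gamma(y)$ are orthogonal, of lengths $\sigma'\geq\sigma''$. Here $\sigma'\sigma''=|g\circ\gamma|$, so $\sigma''\leq Cd$. Write $\db\gamma=\eta'\xi'+\eta''\xi''$ at this point. Cramer's rule and (\ref{key}) give
\[
|\eta'|\leq\frac C{d'},\qquad|\eta''|\leq C\,\frac{\sigma'+d}{d\,d'}.
\]
If $\sigma'\leq d$, then $|\eta''|\leq C/d'$. Otherwise $|\eta''\xi''|\leq C|P|/(dd')$, and we regard this term as a remainder. Making the choices measurably, we obtain
\begin{equation}\label{dec}
\db\gamma=\eta_1\,\xi_1\circ\gamma+\eta_2\,\xi_2\circ\gamma+R,
\end{equation}
with $|\eta_j|\leq C/d'$ and $|R|\leq C|P|/(dd')$. Applying $dg/g$ to (\ref{dec}) and using (\ref{grad}), we get
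\[
\eta_1\,c_1\circ\gamma+\eta_2\,c_2\circ\gamma=\db u/u+O(d^{\,n-2}/d')=O(r/d').
\]
Since $c_j\circ\gamma=c_j(0)+O(r)$ and $c_2(0)=0$, this and (\ref{log}) yield
\begin{equation}\label{bounds}
|\eta_j|\leq\frac C{d'},\qquad|c_1(0)\eta_1|\leq\frac{Cr}{d'},\qquad\int_{|y|<r}\frac{|R|}{|P|}\,dA\leq C\ell.
\end{equation}
For fixed $\ep$, the function $1/d'$ is continuous and $1/|P|$ is integrable. So we may cut off and mollify the $\eta_j$, redefining $R$ by (\ref{dec}), and keep (\ref{bounds}) with a larger $C$. We thus assume the $\eta_j$ smooth, with compact support in $|y|<r$.\vspace{1mm}

{\em Step 3. Correction of $\gamma$.} Put $\|(x,y)\|=\max(|x|,w|y|)$, where $w=1$ if there are several tangents and $w=\ell^2$ if there is only one. Let $\Xi_y=\eta_1(y)\xi_1+\eta_2(y)\xi_2$. By Step 1 and (\ref{bounds}), on the ball $\|z\|\leq8wr$ the Jacobian matrix of $\Xi_y$ is $O(wr/d')$, apart from a term $O(1/d')\,y\partial_x$ when there is one tangent. So the Lipschitz constant of $\Xi_y$ for $\|\cdot\|$ is at most $C(w^2r+\ell^{-2})/d'\leq C\ell^{-2}/d'$.

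By (\ref{log}), the operator $Z\mapsto T(\Xi(Z))$, on continuous maps from $\C$ to that ball, has Lipschitz constant $\kappa=O(1/\ell)$. It sends $0$ to $0$. Hence, for $\|z\|\leq4wr$, the equation
\[
Z(y,z)=z+\frac1\pi\int\frac{\Xi_\zeta(Z(\zeta,z))}{y-\zeta}\,dA(\zeta)
\]
has a unique solution. The map $z\mapsto Z(y,z)-z$ is holomorphic, vanishes at $0$ and has Lipschitz constant at most $2\kappa$. By (F4), $Z$ is smooth and $\db Z=\Xi_y(Z)$.

Each $Z(y,\cdot)$ preserves the curve $(g)$. In fact, for fixed $z$ let $h=T(\eta_1c_1(Z)+\eta_2c_2(Z))$. Then $e^{-h}g(Z)$ is entire in $y$ and tends to $g(z)$ at infinity, so $g(Z)=e^hg(z)$.

Define the $C^1$ map $\tilde\gamma$ on $|y|\leq r$ by $Z(y,\tilde\gamma(y))=\gamma(y)$, which is possible because $\|\gamma\|\leq2wr$. Differentiating and using (\ref{dec}), we find $D_zZ\cdot\db\tilde\gamma=R$. Therefore
\begin{equation}\label{tilde}
g(\tilde\gamma(y_i))=0,\qquad\|\tilde\gamma-\gamma\|\leq C\|\gamma\|/\ell,\qquad|\db\tilde\gamma|\leq Cw|R|.
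\end{equation}

{\em Step 4. Interpolation.} Let $\Pi=(\Pi_1,\Pi_2)$ be the polynomial map of degree less than $n$ with $\Pi(y_i)=\tilde\gamma(y_i)$. With $K(\zeta,y)=(P(\zeta)-P(y))/(\zeta-y)$, the Cauchy--Pompeiu formula reads
\[
\Pi(y)=\frac1{2\pi i}\int_{|\zeta|=r}\frac{\tilde\gamma(\zeta)K(\zeta,y)}{P(\zeta)}\,d\zeta-\frac1\pi\int_{|\zeta|<r}\frac{\db\tilde\gamma(\zeta)K(\zeta,y)}{P(\zeta)}\,dA(\zeta).
\]
By (\ref{bounds}) and (\ref{tilde}), $\Pi$ has moderate coefficients. Since $P$ divides $g\circ\Pi$, so does $U=(g\circ\Pi)/f(\ep,\cdot)$.

Differentiate the formula at $y=0$. As $\partial_yK(\zeta,0)=O(r)$, the second integral contributes $O(rw\ell)=o(1)$. On the circle, $\partial_yK(\zeta,0)/P(\zeta)=\zeta^{-2}(1+O(\ep/r))$. By (\ref{lin}) and (\ref{tilde}), the second component of $\tilde\gamma(\zeta)$ there is $\zeta+o(r)$, and the first is $o(r)$ if there are several tangents. So $\Pi_2'(0)\to1$ always, and $\Pi_1'(0)\to0$ if there are several tangents.

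With several tangents, $\Pi(y_1)=(\ep,y_1)+o(\ep)$, whence $\Pi(0)=(\ep,0)+o(\ep)$. With one tangent, the points of either curve within $O(\ep)$ of the origin have second coordinate $O(\ep^{1+\alpha})$, for some $\alpha>0$. Then $\|\gamma(y_1)\|=O(\ep)$, so $\Pi(y_1)=(\ep+o(\ep),O(\ep^{1+\alpha}))$ and $\Pi(0)=(\ep+o(\ep),O(\ep^{1+\alpha}\ell^C))$. In both situations
\[
\Pi(0)=O(\ep),\qquad\det(\Pi(0),\Pi'(0))=\ep+o(\ep),\qquad g_n(\Pi'(0))\to g_n(0,1)\neq0.
\]
The coefficient of $y^n$ in $g\circ\Pi=Uf(\ep,\cdot)$ gives $U(0)f_n(0,1)=g_n(\Pi'(0))+o(1)$, so $1/U(0)$ is bounded. Thus Corollary \ref{crit} applies.\vspace{2mm}

\noindent{\bf Case b)} $u=1$ and $\Phi$ is of class $C^k$, where $k=\max(n-2,2)$.

Choose the $y$-axis and $\alpha\in\C^*$ generically. By Bertini's theorem the polars $f_y$ and $f_y+\alpha f_x$ are reduced. They have multiplicity $n-1$ and are not tangent to $x=0$.

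The field $\xi=g_y\partial_x-g_x\partial_y$ does not vanish along $\gamma$, and $dg(\db\gamma)=0$. So $\db\gamma=\eta\,\xi\circ\gamma$, with $\eta$ of class $C^{k-1}$. For $b\in\{0,\alpha\}$ we have, on the line $x=\ep$,
\[
\det\Big(\db\gamma,\ \frac{\partial\Phi}{\partial y}+b\frac{\partial\Phi}{\partial x}\Big)=\eta\,(f_y+bf_x).
\]
The left side is bounded in $C^{k-1}$, and the right side shows that Lemma \ref{div} applies to it at the roots of the polar. Let the $d_i$ now refer to this polar, and put $d=d_{n-1}$. We obtain $|\eta|\leq C/d_2$ if $n=3$, and $|\eta|\leq C/(d_2d)$ if $n\geq4$.

Let $\tau$ be the Cauchy transform of the restriction of $\eta$ to $|y|<r$. By (\ref{log}), $|\tau|\leq C\ell$ if $n=3$. If $n\geq4$, we use also $d(y)\leq d(\zeta)+|\zeta-y|$ and get $|\tau|\leq C\ell/d$. This holds for both polars. So, if $\rho(y)\leq|y|+C\ep$ is the largest distance from $y$ to a root of either polar, we have $|\tau|\rho^{n-1}\leq C\ell\rho^2$ for every $n\geq3$.

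Both polars, and hence $\nabla f$, are $O(\rho^{n-1})$ within distance $C\rho$ of $(\ep,y)$. By (\ref{eq}), $\xi=O(\rho^{n-1})$ within distance $\rho$ of $\gamma(y)$. Since $\ell\rho\to0$, we may follow the complex flow of $\xi$ from $\gamma(y)$ for the time $-\tau(y)$. We reach a point $\Pi(y)$ with
\[
g(\Pi(y))=f(\ep,y),\qquad|\Pi(y)-\gamma(y)|\leq C\ell(|y|+\ep)^2.
\]
The flow preserves $\xi$, so $\db\Pi=(\eta-\db\tau)\,\xi\circ\Pi=0$. Thus $\Pi$ is holomorphic and bounded on $|y|<r$, and its Taylor coefficients are moderate. By (\ref{lin}) and Cauchy's formula on $|y|=r/2$, we have $\Pi(0)=(\ep,0)+o(\ep)$ and $\Pi'(0)\to(0,1)$. So Corollary \ref{crit} applies with $U=1$.\vspace{2mm}

The two cases together prove our main result. In multiplicity at most two, the topological type already determines the analytic type.

\begin{thm}\label{main}
Let $f,g\in\C\{x,y\}$ be reduced, and let $f$ have multiplicity $n\geq3$.

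{\rm a)} If $f$ and $g$ are $C^{n-1}$-equivalent, then they are analytically equivalent.

{\rm b)} If $f$ and $g$ are $C^k$ right equivalent, with $k=\max(n-2,2)$, then they are analytically right equivalent.
\end{thm}

\section{Branches with One Puiseux Pair}

Let $(f)$ and $(g)$ be branches with the same semigroup. Put $n=v_0$, $m=v_1$, and take parametrizations $\varphi=(t^n,y(t))$ and $\tilde\varphi=(t^n,\tilde y(t))$, where both series start with $t^m$. We take for $f$ and $g$ the Weierstrass polynomials. If (\ref{eq}) holds, then $\Phi(\varphi(t))=\tilde\varphi(\tilde t)$ defines a continuous function $\tilde t=\tilde t(t)$.

\begin{lem}\label{hom}
If $f$ and $g$ are $C^1$-equivalent then, after a homothety on $\tilde\varphi$, we have $\tilde t/t\to1$ as $t\to0$, $L(x,0)=(x,0)$, and the second component of $L$ is $y$.
\end{lem}

\begin{pf}
By Section 2, the second component of $L$ is $by$, with $b\neq0$. Also $(\tilde t^{\,n},0)=L(t^n,0)+o(|t|^n)$. Let $\zeta=e^{2\pi i/n}$. Since a punctured disc is connected, $\tilde t(\zeta t)/\tilde t(t)$ tends to an $n$-th root of unity $\zeta_1$. Computing $Y(\varphi(\zeta t))-Y(\varphi(t))$ in two ways, we get
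\[
(\zeta_1^m-1)\,\tilde t^{\,m}=b\,(\zeta^m-1)\,t^m+o(|t|^m).
\]
As $\zeta^m\neq1$, the quotient $\tilde t/t$ has a limit $\alpha\neq0$. Then $\zeta_1=\zeta$, $b=\alpha^m$ and $L(x,0)=(\alpha^nx,0)$. Now compose $\Phi$ with $(\alpha^{-n}x,\alpha^{-m}y)$.
\end{pf}

In the rest of this section $\Gamma=\langle n,m\rangle$ and $s=m/n$, so that $\ini(f)=\ini(g)=y^n-x^m$.

Suppose first that $\tilde y\equiv y$ modulo $t^{km+1}$. The roots of $g$ are then $y_i(x)+h_i(x)$, with $h_i=O(|x|^{sk+1/n})$, while the distances between the $y_i$ are comparable to $|x|^s$. Take a smooth function $\chi$ on $\C$, with small support and equal to $1$ near $0$. For $x\neq0$ put
\[
H=\sum_i\chi\Big(\frac{y-y_i}{|x|^s}\Big)h_i,\qquad u=\prod_i\Big(1+\frac{H-h_i}{y-y_i}\Big).
\]
These functions are single valued, and $g(x,y+H)=uf$. The numerator $H-h_i$ vanishes where $|y-y_i|/|x|^s$ is small, and each differentiation costs at most a factor $|x|^{-s}$. So the derivatives of $H$ up to order $k$, and those of $u-1$ up to order $k-1$, are $O(|x|^{1/n})$. Extending both by zero to $x=0$, we get a $C^k$-equivalence.

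Conversely, let a $C^k$-equivalence be given, normalized as in Lemma \ref{hom}. Comparing the values of $Y$ at $(\ep,0)$ and at $\varphi(\ep^{1/n})$, we find $\Phi(\ep,0)=(\ep+o(\ep),o(\ep^s))$. Let $Q_\ep(y,\bar y)$ and $U_\ep(y,\bar y)$ be the Taylor polynomials at $y=0$ of $\Phi(\ep,y)$ and $u(\ep,y)$, of degrees $k$ and $k-1$. Put $D=s(n+k-1)$ and
\[
G(y,z)=g(Q_\ep(y,z))-U_\ep(y,z)f(\ep,y).
\]
For $|x|\leq2\ep$ and $|y|\leq2\ep^s$ we have $\nabla g=O(\ep^{s(n-1)})$ and $f=O(\ep^{sn})$. Hence $G(y,\bar y)=o(\ep^D)$ for $|y|\leq\ep^s$.

Now $G$ is holomorphic and bounded on a fixed bidisc. So, for $|y|,|z|\leq\ep^s$, it differs by $o(\ep^D)$ from a polynomial of degree $n+k-1$. On polynomials of that degree, the supremum over $z=\bar y$, $|y|\leq1$, is a norm. Rescaling, we conclude that $G(y,0)=o(\ep^D)$ for $|y|\leq\ep^s$.

The holomorphic polynomials $Q_\ep(y,0)$ and $U_\ep(y,0)$ converge to $Q_0(y,0)=(O(y),y+O(y^2))$ and to the unit $U_0(y,0)$. Let $\Psi(x,y)=(x,0)+Q_0(y,0)$. Proposition \ref{lines} applies to $(g\circ\Psi)/U_0(y,0)$ and the maps $\Psi^{-1}(Q_\ep(y,0))$. It gives $g_1$, analytically equivalent to $g$, with $\wt(g_1-f)>D$. The roots of $g_1$ have the form $y_i+h_i$, with $h_i=o(|x|^s)$. The value of $f$ at such a root is comparable to $|h_i||x|^{s(n-1)}$, and is $o(|x|^D)$. So $h_i=o(|x|^{sk})$; that is, $(g_1)$ has a Puiseux parametrization $\psi\equiv\varphi$ modulo $t^{km+1}$.

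Assume finally that $\varphi$ is in normal form. A differential $a\,dx+b\,dy$ with $b(0)\neq0$ has its value in $\Gamma$, because $m-n\notin\Gamma$. If $b(0)=0$, its pullbacks by $\varphi$ and $\psi$ differ by a form of value greater than $km+n$. So the sets $\Lambda$ of the two branches agree up to $km+n$. If they have no element outside $\Gamma$ in this range, both normal forms are $(t^n,t^m)$ modulo $t^{km+1}$. Otherwise the branches have the same $\lambda\leq km$, and the {\bf NFT} brings $\psi$ to normal form without changing its terms up to order $km$. We have proved the following result.

\begin{thm}\label{onepair}
Let $k\geq1$. Two plane branches with semigroup $\langle n,m\rangle$, $2\leq n<m$, are $C^k$-equivalent if and only if their normal forms agree modulo $t^{km+1}$, up to homothety.
\end{thm}

In particular, this classifies the branches of any prime multiplicity, for every $k$.

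\section{Branches of Multiplicity at Most Five}

For $k\geq2$ and multiplicity at most five, the two theorems leave only the case $k=2$ and $\Gamma=\langle4,m,v_2\rangle$. By the last row of Table (1) in \cite{HH2}, the normal forms here have
\[
y(t)=t^m+t^\beta(1+A(t)),
\]
where $m\equiv2$ modulo $4$, $\beta=v_2-m>m$ is odd, and $A$ involves only exponents at most $m-8$ and congruent to $2$ modulo $4$. Given a $C^2$-equivalence, apply Lemma \ref{hom}, after which $\tilde y(t)=t^m+t^\beta(c+\tilde A(t))$, with $\tilde A$ of the same kind. We write $E$ for any quantity that is $O(|t|^{m-4})$.

The points $z_j=\varphi(i^jt)$, where $i=\sqrt{-1}$, lie on a vertical line, within $O(|t|^m)$ of each other. So $\tilde t(i^jt)=i^j\tilde t\,(1+E)$. At $\Phi(z_0)$ we have $g_x/g_y=E$, and applying $\db$ to (\ref{eq}) gives $\db Y(z_0)=E$. Let $b=\partial Y(z_0)$, which tends to $1$. Since $Y$ is of class $C^2$,
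\[
Y(z_j)-Y(z_{j'})=b\,\big(y(i^jt)-y(i^{j'}t)\big)(1+E).
\]
Adding these equations for $(j,j')=(0,1)$ and $(2,3)$, we get $(\tilde t/t)^m=b+E$.

The values of $X$ at $z_j$ and $z_{j+2}$ differ by $O(|t|^\beta)$, so $Y(z_{j+2})=\tilde y(-\tilde t(i^jt))+t^\beta E$. The equations for $(0,2)$ and $(1,3)$ thus become
\[
(\tilde t/t)^\beta\,\big(c\pm\tilde A(\tilde t)\big)=b\,\big(1\pm A(t)\big)+E.
\]
Their sum gives $c\,(\tilde t/t)^{\beta-m}=1+E$. Hence $c=1$, $\tilde t/t=1+E$ and $b=1+E$. Their difference now gives $\tilde A(t)=A(t)+E$, so $\tilde A=A$. This completes the proof of the following statement.

\begin{thm}
For $k\geq2$, the $C^k$ classification of the singular plane branches of multiplicity at most five is the one in Table {\rm(1)} below.
\end{thm}

\section{Examples and Remarks}

The bound in Theorem \ref{main} a) is optimal for every $n\geq3$. Take $m>2n$ prime to $n$, and $\lambda=(n-1)m-2n$. Since $\lambda>(n-2)m$, the branches
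\[
(t^n,t^m)\qquad\mbox{and}\qquad(t^n,t^m+t^\lambda)
\]
are $C^{n-2}$-equivalent, by Section 5. They are not analytically equivalent, because on the second one $nx\,dy-my\,dx$ has value $nm-n-m\notin\Gamma$. For instance, $(t^4,t^9)$ and $(t^4,t^9+t^{19})$ are $C^2$-equivalent and not $C^3$-equivalent.

The bound in b) is optimal for every $n\geq4$, by the usual argument for weighted homogeneous germs (cf.\ \cite{RS}). Let $s=m/n>1$, $f=y^n-x^m$, $h=x^{m-2}y^{n-2}$ and $F=f+\tau h$, for $0\leq\tau\leq1$. Take $\chi$ smooth off the origin and weighted homogeneous of degree zero, equal to $0$ near the $y$-axis and to $1$ near the $x$-axis. The field
\[
V=-\chi\,\frac h{F_x}\,\partial_x-(1-\chi)\,\frac h{F_y}\,\partial_y
\]
satisfies $\partial F/\partial\tau+VF=0$. With $\rho=|x|+|y|^{1/s}$, its derivatives of order $j$ are $O(\rho^{s(n-2-j)-1})$. So $V$ is of class $C^{n-3}$, and its flow gives a $C^{n-3}$ right equivalence between $f$ and $g=f+h$. On the other hand,
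\[
xg_x+syg_y-mg=(s(n-2)-2)\,h,
\]
and $h$ belongs to a monomial basis of $\mathcal O/(g_x,g_y)$ (cf.\ \cite{AGV}, Section 12). Thus $g$ is not in its Jacobian ideal, while $f$ is, and they are not analytically right equivalent.

It is not enough to ask that $\Phi$ carry one zero set onto the other. For $m>9$ prime to $3$ consider, in the spirit of \cite{BP}, the map
\[
\Phi(x,y)=\big(x,\ y+\bar y\,x^{m-2}|x|^{-2m/3}\big).
\]
It is a diffeomorphism of class $C^k$ for $k<m/3-2$, and it carries $(t^3,t^m)$ onto the analytically different branch $(t^3,t^m+t^{2m-6})$. So, for zero sets, no fixed $k$ works even in multiplicity three.

Finally, we point out what is not settled here. We have not classified, in the range $2\leq k\leq n-2$, the reducible curves or the branches with several Puiseux pairs and $n\geq6$. Nor have we decided whether $k=1$ suffices in Theorem \ref{main} b) when $n=3$.

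\begin{center}
{\small\begin{tabular}{|c|c|c|c|}\hline
$\Gamma$&$k=2$&$k=3$&$k\geq4$\\\hline
$\langle2,v_1\rangle$, $\langle3,v_1\rangle$&$\varphi$&$\varphi$&$\varphi$\\\hline
$\langle4,v_1\rangle$&$\varphi$ mod $t^{2v_1+1}$&$\varphi$&$\varphi$\\\hline
$\langle4,v_1,v_2\rangle$&$\varphi$&$\varphi$&$\varphi$\\\hline
$\langle5,v_1\rangle$&$\varphi$ mod $t^{2v_1+1}$&$\varphi$ mod $t^{3v_1+1}$&$\varphi$\\\hline
\end{tabular}}\vspace{3mm}

{\bf Table (1):} Complete invariants for $C^k$-equivalence within each semigroup. Here $\varphi$ is the analytic normal form, taken up to homothety.
\end{center}

\end{document}
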